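\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[textwidth=12.8cm, textheight=18.5cm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\p}{\pitchfork}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\iExt}{\underline{\mathrm{Ext}}}

\title{Schwartz distributions as free extensive quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\small\noindent{\bf Abstract.} On the well adapted topos $\F$ of smooth
loci with closed ideals, there is a commutative monad $T$ with $T(1)=R$
whose algebras form an abelian category of $R$-modules, closed under limits,
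colimits, extensions and exponentials, and whose comparison map to the
Schwartz monad is invertible on every compact manifold. Every additive map
between $T$-algebras is $T$-linear. Thus Schwartz distributions, unlike Radon
measures, form an analytic ring in the sense of Clausen and Scholze. In the
Cahiers topos and in the topos of smooth sets this is impossible: there,
every monad with such a category of algebras misses the generic density of
class $C^{r}$, for each finite $r$.

\normalsize

\section*{Introduction}

A distribution may be described from the outside, by what it does to test
functions, or from the inside, as a superposition of point sources. Schwartz
took the first description as the definition. Kock \cite{MEQ}, \cite{CMTD}
built a theory on the second. In it, one is given a commutative monad $T$ on a
category of spaces. The $T$-algebras are the spaces in which superposition can
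be carried out, the distributions on $X$ form the free algebra $T(X)$, and
$R=T(1)$ is the ring of scalars. Writing $X\p Y$ for the exponential $Y^{X}$,
the two descriptions are compared by a monad map
$$\tau_{X}:T(X)\to S(X)=(X\p R)\p_{T}R .$$
Two questions present themselves. Can the Schwartz distributions on a
manifold be obtained in full in this way, as the free objects of a good kind
of linear algebra? And is $T$-linearity then the same thing as the additivity
which Lawvere \cite{CSQ} asks of extensive quantities? That $T$-linearity
implies additivity is shown in \cite{MEQ}, Section 7.

For {\em separated} linear spaces the answers are known. The free convenient
vector space on a manifold is its space of distributions of compact support
(Fr\"olicher and Kriegl \cite{FK}; see also \cite{KM}, \cite{BET}), and
Lucyshyn-Wright \cite{LW} has a general theory of completions of this kind.
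But a linear map into a convenient vector space is determined by its values on
Dirac distributions for a reason of density. This reason disappears when one
forms a quotient by a subspace which is not closed, as one must in order to
take cohomology. On the other side, the differentiable vector spaces of
Costello and Gwilliam \cite{CG} admit all quotients, but their definition
provides no integration.

We ask for both. Let $R$ be a commutative ring in a Grothendieck topos $\E$.
Call a full subcategory $\C$ of the category of $R$-modules an {\em exact
class} if it contains $R$ and is closed under limits, colimits, and the
functors $X\p -$ for $X\in\E$. An exact class is an abelian category, and it
is the category of algebras for a commutative monad. The problem is whether
$\tau$ can be invertible for such a monad.

For continuous geometry, Clausen and Scholze found that it cannot. Radon
measures do not form what they call an analytic ring: the map
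$(x_{n})\mapsto (x_{n}\log |x_{n}|)$ from $\ell^{1}$ to $\ell^{2}/\ell^{1}$ is
linear and non-zero, and it kills the Dirac measures (\cite{Complex}, Lecture
I). Their liquid vector spaces (\cite{Analytic}, Theorem 6.5) repair this by
giving up local convexity and keeping only certain atomic measures.

We show that in smooth geometry nothing has to be given up, provided the model
is the right one. Let $\F$ be the topos of sheaves on smooth loci with closed
ideals, one of the standard well adapted models for synthetic differential
geometry (\cite{MR}, Chapter III). We define {\em complete} $R$-modules in $\F$
by four axioms of calculus, none of which mentions a topology on the module or
a dual space. The main result (Theorems \ref{main} and \ref{monad}) is:

\medskip\noindent{\em The complete modules form an exact class, closed under
extensions. The free complete module on a compact manifold $M$ is the space
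$S(M)$ of Schwartz distributions, and this remains true in the derived sense.
Every additive map between complete modules commutes with integration against
all distributions.}

\medskip\noindent The choice of model matters (Theorem \ref{nogo}):

\medskip\noindent{\em In the Cahiers topos, and in the topos of smooth sets,
the image of $\tau$ contains only a meagre set of the $C^{r}$ densities on the
circle, for every exact class and every $r<\infty$.}

\medskip

The reason for the difference is the following. The Fourier coefficients of a
distribution form an arbitrary sequence of polynomial growth. Finitely many
smooth functions on Euclidean spaces do not hold enough information to record
such a sequence, but a closed subset of Euclidean space does. In $\F$ we may
therefore pass to a singular locus on which the sequence has become a smooth
function divided by a power of a coordinate. On that locus, multiplication by
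the sequence is respected by every $R$-linear map.

Several ingredients are borrowed. The formulation of completeness by closure
properties is that of Clausen and Scholze \cite{Condensed}, \cite{Analytic}.
The first two axioms are forms of the Kock--Lawvere and Kock--Reyes axioms
\cite{SDG}. Families of moderate growth are used as in Colombeau's algebras
\cite{Colombeau}. The proof of Theorem \ref{nogo} combines a zigzag of the kind
used for ring epimorphisms \cite{Isbell} with the entropy method of Vitushkin
and Kolmogorov for Hilbert's thirteenth problem, cf.\ \cite{KT}. We do not
determine $T(X)$ for singular loci $X$, and we do not treat the Dubuc topos of
germ determined ideals.

Manifolds are second countable, of constant dimension and without boundary.
We write $\TT=\RR/2\pi\ZZ$. ``Elements'' of objects in a topos are generalized
elements, and ``over $Z$'' means in the slice topos over $Z$.

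\section{Exact classes and their monads}\label{exact}

Let $R$ be a commutative ring in a Grothendieck topos $\E$. We write $R[X]$
for the free module on $X$, $V\p_{R}W$ for the module of linear maps, and
$V^{*}$ for $V\p_{R}R$. We put
$$S(X)=(X\p R)\p_{R}R=R[X]^{**},$$
and $\delta:X\to S(X)$ is the Dirac map.

\begin{prop}\label{class}Let $\C$ be an exact class. Its inclusion into
$R$-modules has a left adjoint $L$, and $T(X)=L(R[X])$ defines a commutative
monad whose category of algebras is $\C$. One has $T(1)=R$, and $T$ takes
finite coproducts to products. The associated Schwartz monad is $S$, and
$\tau_{X}$ is the linear extension of $R[X]\to R[X]^{**}$.\end{prop}
{\bf Proof.} A full subcategory of a locally presentable category which is
closed under limits and filtered colimits is reflective (\cite{AR}, Theorem
2.48). Every module $W$ is a cokernel of a map between free modules, so
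$W\p_{R}V\in\C$ for $V\in\C$; in particular $S(X)\in\C$. By Day's reflection
theorem \cite{Day}, $\C$ is symmetric monoidal closed under
$V\otimes_{T}W=L(V\otimes_{R}W)$, and $L$ is strong monoidal. Hence $T$ is a
symmetric monoidal monad, that is, a commutative one \cite{SFMM}. The forgetful
functor $\C\to\E$ reflects isomorphisms and preserves reflexive coequalizers,
so it is monadic. As $\C$ is full and closed under the functors $X\p -$, we
have $\p_{T}=\p_{R}$ on $\C$. The remaining assertions hold because $R\in\C$,
$L$ preserves coproducts, and $\C$ is additive.

\medskip

Note that $\tau$ is natural for all linear maps $R[X]\to R[Y]$, and not just
for those induced by maps $X\to Y$.

\section{Modules in the topos $\F$}\label{topos}

A {\em locus} $X$ is the formal dual of a $C^{\infty}$-ring
$O(X)=C^{\infty}(\RR^{m})/I$, where $I$ is a closed ideal. We recall the
following from \cite{MR} and \cite{NS}. Each $O(X)$ is a nuclear Fr\'echet
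algebra, and maps of loci induce continuous homomorphisms. The category of
loci contains the manifolds and has finite limits, and
$O(X\times Y)=O(X)\hot O(Y)$. The open subloci of $X$ correspond to the open
subsets of the zero set of $I$, and open covers admit partitions of unity. The
topos $\F$ consists of the sheaves for open covers, and $R$ is the sheaf $O$.

We call $X$ {\em compact} if the zero set of $I$ is compact. Every locus is
covered by its intersections with closed balls, so the compact loci generate
$\F$. They are closed under finite limits.

\begin{prop}\label{proj}For compact $X$, the functor $V\mapsto V(X)$ on
$R$-modules preserves all limits and colimits.\end{prop}
{\bf Proof.} It preserves epimorphisms, since local liftings of a section can
be combined by a partition of unity. It preserves direct sums, since a section
of a direct sum lies locally, hence globally, in a finite subsum.

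\medskip

So the $R[X]$ with $X$ compact are projective generators, products are exact,
and $X\p -$ preserves limits and colimits for compact $X$. Resolving $W$ by
sums of such $R[X]$, we see that the internal $\iExt^{i}(W,V)$ is the
cohomology of a complex of products of modules $X\p V$. Its sections over a
compact $Z$ form the group $\Ext^{i}_{Z}(W,V)$ computed over $Z$, and
$$Z\p\iExt^{i}(W,V)=\iExt^{i}(W,Z\p V).$$
All this holds equally in the slice over a compact locus.

A Fr\'echet space $F$ defines a module $\underline{F}$ by
$\underline{F}(X)=O(X)\hot F$; the sheaf condition follows from partitions of
unity. For a locus $X$ we have $X\p R=\underline{O(X)}$.

\begin{prop}\label{frechet}The linear maps $\underline{F}\to\underline{F'}$
correspond bijectively to the continuous linear maps $F\to F'$. In particular,
for loci $X$ and $Z$, the sections of $S(X)$ over $Z$ are the continuous linear
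maps $O(X)\to O(Z)$.\end{prop}
{\bf Proof.} We have $\underline{F}(\RR^{m})=C^{\infty}(\RR^{m},F)$, and this
maps onto $\underline{F}(X)$ for any closed sublocus $X$ of $\RR^{m}$. So a map
$\underline{F}\to\underline{F'}$ is determined by its effect $F\to F'$ on
points. This effect takes smooth curves to smooth curves, so it is bounded
(\cite{KM}, 2.11), and hence continuous. The converse is clear.

\section{Moderate families and modifications}\label{moder}

In Sections \ref{moder}--\ref{integ} we use complex scalars: $R$, $O(X)$ and
all modules tacitly stand for their complexifications.

Let $X$ be a compact sublocus of $\RR^{m}$. The topology of $O(X)$ is defined by
the seminorms $\|f\|_{r}$, the infimum of the $C^{r}(\RR^{m})$-norms of the
representatives of $f$. Fix $q\geq 1$. A family $(f_{n})_{n\in\ZZ^{q}}$ in
$O(X)$ is {\em moderate} if for each $r$ there is a $k$ such that
$(1+|n|)^{-k}\|f_{n}\|_{r}$ is bounded. It is {\em rapid} if
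$(1+|n|)^{k}\|f_{n}\|_{r}$ is bounded for all $r$ and $k$. Both properties are
preserved by termwise multiplication with a moderate family.

Fourier expansion identifies $O(X\times\TT^{q})$ with the rapid families in
$O(X)$. Dually, put
$$E=S(\TT^{q}).$$
By Proposition \ref{frechet}, $E(X)$ consists of the moderate families in
$O(X)$, a distribution $x$ corresponding to $x_{n}=x(e^{in\theta})$. Thus
$\delta_{\theta}=(e^{in\theta})_{n}$.

Let $K\subseteq\RR$ consist of $0$ and the points $k_{m}=(m+\frac12)^{-1}$,
$m\in\ZZ$. We make it a locus by means of the ideal of all functions vanishing
on it. Let $\varepsilon_{m}\in O(K)$ be the characteristic function of $k_{m}$.
Let $u_{m}\in O(K)$ be the function $t\mapsto 1-(m+\frac12)t$, whose only zero
is $k_{m}$. Then
\begin{equation}\label{eps}
\mbox{the families }(\varepsilon_{m})\mbox{ and }
((u_{m}+\varepsilon_{m})^{-1})\mbox{ are moderate.}
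\end{equation}
For, the distance from $k_{m}$ to the rest of $K$ is at least
$h_{m}=(|m|+2)^{-2}$. Choose a smooth $\chi$ which is $1$ near $0$ and has
support in $(-1,1)$, and put $\chi_{m}(t)=\chi((t-k_{m})/h_{m})$. The two
families are represented by $\chi_{m}$ and $\chi_{m}+(1-\chi_{m})/u_{m}$, and
each derivative of these is bounded by a polynomial in $|m|$.

Put $B=K^{q}$, with coordinates $t_{1},\ldots,t_{q}$, and for $n\in\ZZ^{q}$
put $\varepsilon_{n}=\prod_{j}\varepsilon_{n_{j}}(t_{j})$. For a compact locus
$Z$ over $B$, the idempotent $\varepsilon_{n}$ cuts out an open and closed
sublocus $Z_{n}$, with $O(Z_{n})=\varepsilon_{n}O(Z)$. Over $B$, the map
$(x_{n})\mapsto(\varepsilon_{n}x_{n})$ is an idempotent endomorphism of $E$. We
denote its image by $\Lambda$, so
$$\Lambda(Z)=\{\mbox{moderate families }(c_{n})\mbox{ with }
c_{n}\in\varepsilon_{n}O(Z)\}.$$
It has the section ${\bf 1}=(\varepsilon_{n})$. Each $t_{j}$ acts invertibly on
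$\Lambda$; the inverse multiplies $c_{n}$ by $n_{j}+\frac12$.

\medskip

Let $s:\Gamma\to Z$ be a map of compact loci over $B$ such that each
$\Gamma_{n}\to Z_{n}$ is invertible. Write
$\sigma_{n}:O(\Gamma)\to\varepsilon_{n}O(Z)$ for restriction to $\Gamma_{n}$
followed by the inverse of $s^{*}$. We call $s$ a {\em modification} if
$O(\Gamma)$ has real generators $y_{1},\ldots,y_{l}$ such that each of the
families $(\sigma_{n}y_{j})_{n}$ is moderate. So a modification may change $Z$
over the non-isolated points of $B$, but only at a polynomial cost.

\begin{prop}\label{modif}A modification $\Gamma\to Z$ induces a bijection
between the rapid families $(\varphi_{n})$ with
$\varphi_{n}\in\varepsilon_{n}O(Z)$ and those with
$\varphi_{n}\in\varepsilon_{n}O(\Gamma)$. Modifications are stable under
composition and under pull-back along maps of compact loci.\end{prop}
{\bf Proof.} For smooth $F$ on $\RR^{l}$ we have
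$\sigma_{n}(F(y))=\varepsilon_{n}F(\sigma_{n}y)$. Given $r$, choose
representatives of the $\sigma_{n}y_{j}$ whose $C^{r}$-norms grow polynomially
in $n$. The chain rule and (\ref{eps}) give constants $c,k$ with
\begin{equation}\label{poly}
\|\sigma_{n}\varphi\|_{r}\leq c\,(1+|n|)^{k}\,\|\varphi\|_{r}
\qquad\mbox{for all }\varphi\in O(\Gamma)\mbox{ and all }n.
\end{equation}
This and the continuity of $s^{*}$ prove the first assertion. By (\ref{poly})
the $\sigma_{n}$ also take moderate families to moderate ones, whence stability
under composition. For a pull-back $\Gamma\times_{Z}Z'\to Z'$, take as generators
the $y_{j}$ together with generators $z$ of $O(Z')$. The families to be
examined are the images in $O(Z')$ of the $(\sigma_{n}y_{j})$, and the
$(\varepsilon_{n}z)$. These are moderate.

\begin{prop}\label{key}Let $W$ be a module over $B$ on which each $t_{j}$ acts
invertibly, and such that $W(Z)\to W(\Gamma)$ is bijective for every
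modification. Then, over $B$, evaluation at ${\bf 1}$ is an isomorphism
$\Lambda\p_{R}W\to W$, and $\iExt^{i}(\Lambda,W)=0$ for $i>0$.\end{prop}
{\bf Proof.} We prove this for sections over a fixed compact $Z_{0}\to B$; all
loci, modules and $\Ext$ groups in the proof are taken over $Z_{0}$.

Call a section of a module over a compact $Z$ {\em negligible} if it vanishes
on some modification of $Z$. By Proposition \ref{modif}, negligible sections are
stable under restriction and under finite linear combinations. Call a module
{\em null} if each of its sections becomes negligible on the members of some
covering family of compact loci. Submodules and direct sums of null modules
are null.

{\em First, $\Ext^{i}(N,W)=0$ for all $i\geq 0$ if $N$ is null.} For a
modification $s:\Gamma\to Z$, let $N_{s}$ be the cokernel of
$R[\Gamma]\to R[Z]$. The \v{C}ech nerve of $s$ resolves the image of $s$, so
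$$\cdots\to R[\Gamma\times_{Z}\Gamma]\to R[\Gamma]\to R[Z]\to N_{s}\to 0$$
is a projective resolution. All the loci occurring are modifications of $Z$.
Applying $\Hom(-,W)$ to the resolution therefore gives a complex with all terms
$W(Z)$ and with differentials $id,0,id,0,\ldots$\,. So $\Ext^{i}(N_{s},W)=0$ for
all $i$. Also, $N_{s}$ is null: a section of $R[Z]$ is locally a finite sum
$\sum g_{j}[f_{j}]$ with $f_{j}:Z'\to Z$, and all the $f_{j}$ lift to $\Gamma$ on
the fibre product over $Z'$ of the modifications $f_{j}^{*}\Gamma$.

A null module $N$ is generated by its negligible sections. So there is an exact
sequence $0\to N'\to\bigoplus N_{s}\to N\to 0$, and $N'$ is again null. Hence
$\Hom(N,W)=0$ and $\Ext^{i+1}(N,W)\cong\Ext^{i}(N',W)$, and the claim follows by
induction on $i$.

Now put $t=t_{1}\cdots t_{q}$, and let $R_{t}$ be the colimit of
$R\stackrel{t}{\to}R\stackrel{t}{\to}\cdots$. The section ${\bf 1}$ defines a
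linear map $R_{t}\to\Lambda$.

{\em Secondly, the kernel of $R_{t}\to\Lambda$ is null.} A section of it over
a compact $Z$ has the form $t^{-k}f$, where $\varepsilon_{n}f=0$ for all $n$. Let
$\Gamma\to Z$ be the equalizer of $f$ and $0$. Then $\Gamma_{n}=Z_{n}$, and
generators of $O(Z)$ generate $O(\Gamma)$. So $\Gamma\to Z$ is a modification,
and it kills $f$.

{\em Thirdly, the cokernel of $R_{t}\to\Lambda$ is null.} Let
$c=(c_{n})\in\Lambda(Z)$. On $Z_{n}$, the function $t$ is a constant of size
$O((1+|n|)^{-1})$. So we can choose $k$ such that the functions
$b_{n}=t^{k}c_{n}$ have bounded $\|b_{n}\|_{0}$. Regard $b_{n}$ as a map from
$Z_{n}$ to the complex plane $\RR^{2}$, and let
$$p_{n}:O(Z\times\RR^{2})\to O(Z_{n})$$
be restriction to its graph. The closed ideal $J=\bigcap_{n}\ker p_{n}$ defines
a sublocus $\Gamma$ of $Z\times\RR^{2}$. It is compact, because $J$ contains
every function on $\RR^{2}$ which vanishes on a sufficiently large disc. Let
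$s:\Gamma\to Z$ be the projection. Since the $\varepsilon_{n}$ are orthogonal,
$p_{n}$ is injective on $\varepsilon_{n}O(\Gamma)$. It is left inverse to
$s^{*}$ on $O(Z_{n})$, so $\Gamma_{n}\to Z_{n}$ is invertible and
$\sigma_{n}=p_{n}$. The ring $O(\Gamma)$ is generated by generators of $O(Z)$
and the real and imaginary parts of the coordinate $y$ of the plane, and
$\sigma_{n}y=b_{n}$ is moderate. So $s$ is a modification. On $\Gamma$ we have
$c=t^{-k}y\cdot{\bf 1}$, which comes from $R_{t}$.

It follows that $\Ext^{i}(\Lambda,W)\cong\Ext^{i}(R_{t},W)$ for all $i$. The
latter groups are the derived limits of the tower with terms $W(Z_{0})$ and maps
$t$. Since $t$ is invertible on $W$, they are $W(Z_{0})$ for $i=0$ and zero for
$i>0$. This proves the Proposition.

\section{Complete modules}\label{compl}

Call an endomorphism $\Delta$ of a module $G$ {\em split} if
$G=\ker\Delta\oplus\mathrm{im}\,\Delta$. Equivalently, there is an idempotent
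$\pi$ with $\Delta\pi=\pi\Delta=0$ such that $\Delta+\pi$ is invertible; $\pi$ is
then the projection onto $\ker\Delta$. A linear map which intertwines two split
endomorphisms preserves their kernels and images, so it intertwines their
projections. Hence limits and colimits of split endomorphisms are split, and
for split endomorphisms the formation of the kernel commutes with all limits
and colimits.

Let $D=\{d\in\RR\mid d^{2}=0\}$ be the first order infinitesimal locus. We
state four conditions on a module $V$; in them, $X$ ranges over the compact
loci.

\medskip\noindent{\bf (C1) Derivatives.} The map $V(X)^{2}\to V(X\times D)$,
$(a,b)\mapsto a+d\cdot b$, is bijective.

\medskip This condition is inherited by limits, colimits and exponentials. It
allows us to differentiate functions $v:\TT\to V$, by
$v(\theta+d)=v(\theta)+d\cdot\partial v(\theta)$. Every linear map between
modules satisfying (C1) commutes with $\partial$.

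\medskip\noindent{\bf (C2) Primitives.} The endomorphism
$v\mapsto\partial v+v(0)$ of $V(X\times\TT)$ is bijective.

\medskip In particular, a function on $\TT$ with zero derivative is constant.

Suppose that $\TT^{q}$ acts linearly on a module $G$ satisfying (C1). The action
has commuting generators $A_{1},\ldots,A_{q}$: the element $d\in D$ on the $j$th
axis acts as $1+idA_{j}$. Over $B$ we define
$$\Delta_{j}=1-t_{j}(A_{j}+\tfrac12),\qquad
G_{\flat}=\bigcap_{j}\ker\Delta_{j}.$$
So $G_{\flat}$ is the family of weight spaces of $G$, parametrized by $B$. On
$G_{\flat}$, each $t_{j}$ is invertible, and
\begin{equation}\label{gen}A_{j}=t_{j}^{-1}-\tfrac12 .\end{equation}
If the $\Delta_{j}$ are split, their projections $\pi_{j}$ commute, and
$\pi=\pi_{1}\cdots\pi_{q}$ projects onto $G_{\flat}$. For $G=\TT^{q}\p V$ with the
translation action we have $A_{j}=-i\partial_{j}$, and we write $V^{\flat}$ for
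$G_{\flat}$.

\medskip\noindent{\bf (C3) Fourier series.} For $q=1$, the endomorphism $\Delta$
of $\TT\p V$ over $K$ is split, and $v\mapsto\pi v$ is a bijection
$V(X\times\TT)\to V^{\flat}(X\times K)$.

\medskip Applying this to one variable at a time, we see that for every $q$ all
the $\Delta_{j}$ are split on $\TT^{q}\p V$, and that
\begin{equation}\label{inj}
\pi:V(X\times\TT^{q})\to V^{\flat}(X\times B)\quad\mbox{is injective.}
\end{equation}

\noindent{\bf (C4) Substitution.} For every $q$ and every modification
$\Gamma\to Z$ over $K^{q}$, the map $V^{\flat}(Z)\to V^{\flat}(\Gamma)$ is
bijective.

\medskip A module is {\em complete} if (its complexification) satisfies
(C1)--(C4).

\begin{prop}\label{isexact}The complete modules form an exact class. It
contains $\underline{F}$ for every Fr\'echet space $F$, and it contains
$\iExt^{i}(W,V)$ whenever it contains $V$.\end{prop}
{\bf Proof.} Closure under limits and colimits follows from Proposition
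\ref{proj} and the remarks on split endomorphisms. Closure under $Y\p -$, for a
compact locus $Y$, follows from $(Y\p V)(X)=V(X\times Y)$ and the stability of
modifications under pull-back. Every object of $\F$ is a colimit of compact loci,
so we get closure under all exponentials. The description of $\iExt^{i}$ in
Section \ref{topos} then gives the last assertion.

Consider $V=R$. Condition (C1) says that $O(X\times D)=O(X)[d]$. Condition (C2)
holds because $v\mapsto\partial v+v(0)$ is an automorphism of
$C^{\infty}(\TT)$. Over $B$, a section of $\TT^{q}\p R$ is a rapid family
$(\varphi_{n})$, and $\Delta_{j}$ multiplies $\varphi_{n}$ by
$u_{n_{j}}(t_{j})$. By (\ref{eps}), $\Delta_{j}$ is split, and $\pi_{j}$
multiplies $\varphi_{n}$ by $\varepsilon_{n_{j}}(t_{j})$. So $R^{\flat}(Z)$
consists of the rapid families with $\varphi_{n}\in\varepsilon_{n}O(Z)$, and (C4)
is contained in Proposition \ref{modif}. For $Z=X\times K$ we have
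$\varepsilon_{m}O(Z)=\varepsilon_{m}O(X)$. A family $(\varphi_{m})$ is rapid in
$O(X)$ iff $(\varepsilon_{m}\varphi_{m})$ is rapid in $O(Z)$, by (\ref{eps}) and the
equicontinuity of the evaluations at points of $K$. This is (C3).

All the maps just considered are continuous linear maps between Fr\'echet
spaces, and the bijective ones are isomorphisms. Applying $-\hot F$ gives the
conditions for $\underline{F}$.

\section{Integration against distributions}\label{integ}

A representation of a torus on a complete module is detected by its weight
spaces:

\begin{prop}\label{weights}Let $\TT^{q}$ act linearly on a complete module $G$. If
$G_{\flat}=0$, then $G=0$.\end{prop}
{\bf Proof.} Let $\xi\in G(X)$, and let $w\in G(X\times\TT^{q})$ be its orbit,
$w(\theta)=\theta\cdot\xi$. Two families of operators act on $\TT^{q}\p G$ over
$B$. The translation action gives $\Delta_{j}$ and $\pi$, as in (C3). The action
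on $G$, applied to the values of a function, gives operators which we call
$\Delta_{j}'$. The latter commute with derivatives, hence with $\pi$. Since $w$ is
an orbit, $\Delta_{j}'w=\Delta_{j}w$. Therefore
$$\Delta_{j}'\pi w=\pi\Delta_{j}w=0 .$$
So $\pi w$ takes its values in $G_{\flat}=0$. By (\ref{inj}), $w=0$, and hence
$\xi=w(0)=0$.

\begin{thm}\label{main}Let $M$ be a compact manifold and $V$ a complete module
in $\F$. Restriction along $\delta$ is an isomorphism
$$S(M)\p_{R}V\to M\p V,$$
and $\iExt^{i}(S(M),V)=0$ for $i>0$.\end{thm}
{\bf Proof.} The statement is unaffected by complexification. We first reduce
to tori. Let $q=\dim M$; the case $q=0$ is trivial. Choose finitely many
functions $\rho_{l}$ with $\sum\rho_{l}^{2}=1$, each with compact support in the
domain of a chart $\kappa_{l}$ with values in $\TT^{q}$. The formulae
$$[x]\mapsto(\rho_{l}(x)[\kappa_{l}x])_{l},\qquad
[y]\mapsto\rho_{l}(\kappa_{l}^{-1}y)[\kappa_{l}^{-1}y],$$
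extended by zero, make $R[M]$ a retract of $\bigoplus_{l}R[\TT^{q}]$. The map to
the double dual is natural, so it suffices to treat $M=\TT^{q}$.

Put $H^{i}=\iExt^{i}(E,V)$, and let $\gamma:H^{0}\to\TT^{q}\p V$ be restriction
along $\delta$. We must prove that the modules
\begin{equation}\label{three}
\ker\gamma,\qquad\mathrm{coker}\,\gamma,\qquad H^{i}\quad(i>0)
\end{equation}
vanish. They are complete, by Proposition \ref{isexact}.

The torus acts on $E$ by translation, $(\theta\cdot x)_{n}=e^{in\theta}x_{n}$, and
$A_{j}$ multiplies $x_{n}$ by $n_{j}$. By (\ref{eps}), the $\Delta_{j}$ are split
on $E$, and $E_{\flat}=\Lambda$. By functoriality the torus acts on $H^{i}$, and
$\gamma$ is equivariant. The functor $\Ext^{i}_{Z}(-,V)$ is $O(Z)$-linear, and
$d\in D(Z)$ acts on $E$ as $1+idA_{j}$. Hence the operators $A_{j}$ and
$\Delta_{j}$ on $H^{i}$ are induced by those on $E$. So the $\Delta_{j}$ are split
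on $H^{i}$, and over $B$
$$H^{i}_{\flat}=\iExt^{i}(\Lambda,V).$$
They are also split on $\TT^{q}\p V$. Thus $(-)_{\flat}$ commutes with the kernel
and cokernel in (\ref{three}). By Proposition \ref{weights}, it remains to prove
that $H^{i}_{\flat}=0$ for $i>0$, and that
$\gamma_{\flat}:H^{0}_{\flat}\to V^{\flat}$ is invertible.

Consider the orbit map
$$H^{i}\to\TT^{q}\p H^{i}=\iExt^{i}(E,\TT^{q}\p V).$$
It is monic, since evaluation at $0$ is a retraction. Over $B$, it commutes with
the idempotent induced by the projection $E\to\Lambda$, because this projection is
equivariant. It carries $A_{j}$ to $-i\partial_{j}$, and $\partial_{j}$ on the right
hand side is induced by $\partial_{j}$ on $\TT^{q}\p V$, since derivatives commute
with the linear maps in the complex computing $\iExt^{i}$. Consequently it
restricts to a monomorphism
\begin{equation}\label{mono}
H^{i}_{\flat}\to\iExt^{i}(\Lambda,V^{\flat}).
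\end{equation}
By (C4), Proposition \ref{key} applies to $W=V^{\flat}$. So $H^{i}_{\flat}=0$ for
$i>0$. For $i=0$, the target of (\ref{mono}) is identified with $V^{\flat}$ by
evaluation at ${\bf 1}$. Since $\theta\cdot{\bf 1}=\pi\delta_{\theta}$, the
resulting map is $\gamma_{\flat}$, which is therefore monic.

Finally, let $v\in V^{\flat}(Z)$. By Proposition \ref{key}, there is a linear map
$\phi:\Lambda\to V^{\flat}$ over $Z$ with $\phi({\bf 1})=v$. By (\ref{gen}) it
commutes with the $A_{j}$. Define a $V$-valued function of two variables in
$\TT^{q}$ by
$$h(\theta,\theta')=\phi\bigl((\theta'-\theta)\cdot{\bf 1}\bigr)(\theta).$$
Adding $d\in D$ to $\theta_{j}$ has the effect of applying
$(1+idA_{j})(1-idA_{j})=1$ to $\phi((\theta'-\theta)\cdot{\bf 1})$. So all
$\theta$-derivatives of $h$ vanish, and by (C2), $h$ is independent of $\theta$. Let
$\zeta\in H^{0}_{\flat}(Z)$ be the linear map $x\mapsto\phi(\pi x)(0)$. Then
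$$\zeta(\delta_{\theta'})=h(0,\theta')=h(\theta',\theta')=v(\theta').$$
So $\gamma_{\flat}(\zeta)=v$, and the Theorem is proved.

\section{The monad of distributions}\label{themonad}

We return to real scalars. Let $T$ be the commutative monad on $\F$ which
Proposition \ref{class} associates to the class of complete modules.

\begin{thm}\label{monad}
\begin{enumerate}
\item For a compact manifold $M$, the map $\tau_{M}:T(M)\to S(M)$ is invertible.
For an arbitrary manifold it is monic, and it identifies the points of $T(M)$
with the Schwartz distributions of compact support on $M$.
\item Every additive map between $T$-algebras is $T$-linear.
\item The $T$-algebras are closed under extensions of $R$-modules.
\item In the derived category of $R$-modules, the complexes $C$ with complete
cohomology are closed under homotopy limits and colimits, truncations, and
$\mathrm{R}\underline{\Hom}(W,-)$ for every complex $W$. For such $C$ and a compact
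manifold $M$,
$$\mathrm{R}\underline{\Hom}(S(M),C)\cong M\p C .$$
\end{enumerate}
\end{thm}
The closure properties in 4 are those which define an analytic ring structure in
the theory of Clausen and Scholze, cf.\ \cite{RC}, with $\F$ in place of the topos
of condensed sets.

\medskip\noindent{\bf Proof.} 1. The module $S(M)$ is complete, and for compact $M$
it has the universal property of $T(M)$, by Theorem \ref{main}. For general $M$,
the construction at the beginning of the proof of that Theorem, with a locally
finite family $(\rho_{l})$, makes $\tau_{M}$ a retract of $\tau_{Y}$, where $Y$ is a
countable disjoint union of tori. This is the map
$\bigoplus_{l}S(\TT^{q})\to S(Y)$. It is monic, and it is bijective on points since
the dual of a product of Fr\'echet spaces is the sum of their duals.

2. Let $f:V\to W$ be additive, let $v\in V$, and put $h(\lambda)=f(\lambda v)$ for
$\lambda\in R$. The function $g(\lambda)=h(\lambda)-\lambda h(2\pi)/2\pi$ is additive
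and periodic, so it is a function on $\TT$ with a constant derivative $c$. The
operator in (C2) takes $g-c$ to $0$. So $g$ is constant, hence zero, and
$h(\lambda)=\lambda h(1)$. Thus $f$ is $R$-linear, and so it is $T$-linear by
Proposition \ref{class}.

3. Let $0\to V'\to V\to V''\to 0$ be exact, with $V'$ and $V''$ complete. The five
lemma gives (C1) and (C2) for $V$. By Theorem \ref{main} and the five lemma,
$S(\TT^{q})\p_{R}V\to\TT^{q}\p V$ is invertible. It is equivariant, and the
$\Delta_{j}$ are split on $E$, so they are split on $\TT^{q}\p V$. Hence
$0\to V'^{\flat}\to V^{\flat}\to V''^{\flat}\to 0$ is exact, and the five lemma gives
(C3) and (C4).

4. Products and sums of modules are exact, and complete modules are closed under
these and under kernels, cokernels and extensions. This gives closure under
homotopy limits and colimits; closure under truncations is clear. Every $W$ is
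built from shifts of modules $R[X]$, $X$ compact, by homotopy colimits, and
$\mathrm{R}\underline{\Hom}(R[X],C)=X\p C$ has complete cohomology. The last formula
follows from Theorem \ref{main} by the hypercohomology spectral sequence if $C$ is
bounded below. A general $C$ is the homotopy limit of its truncations which are
bounded below, since products are exact.

\medskip

There is a smallest exact class in $\F$, generated by $R$. It contains every
$S(M)$ and consists of complete modules. So assertions 1 and 2 hold for its
monad as well. In this sense, the Schwartz distributions are determined by the
ring $R$ alone, independently of our choice of axioms.

\section{The Cahiers topos}\label{cahiers}

The Cahiers topos \cite{Dubuc} consists of the sheaves, for open covers, on the
loci $X$ with $O(X)=C^{\infty}(\RR^{m})\otimes W$, where $W$ is a Weil algebra. If only
$W=\RR$ is allowed, one gets the topos of smooth sets, which contains the
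diffeological spaces. In both, a section of $S(Y)$ over $X$ induces a continuous
linear map $O(Y)\to O(X)$, for $Y$ a manifold or an object of the site, as in
Proposition \ref{frechet}. In particular, a point of $S(\TT)$ gives a distribution
on $\TT$.

\begin{thm}\label{nogo}Let $T$ be the monad of an exact class in the Cahiers topos
or in the topos of smooth sets, and let $0\leq r<\infty$ be an integer. The
functions $f$ for which the distribution $f\,d\theta$ comes, by $\tau$, from a point of
$T(\TT)$ form a meagre subset of the Banach space $C^{r}(\TT)$.\end{thm}

We first show that such a distribution is determined by finitely many smooth
functions. Call an operator {\em elementary} if it is a finite sum of operators
$$\varphi\mapsto g\cdot\bigl((\partial^{\alpha}\varphi)\circ f\bigr),$$
with $f:\RR^{m}\to\RR^{n}$ and $g:\RR^{m}\to\RR$ smooth. The functions $g$ and the
components of the maps $f$ are its {\em coefficients}. For finite disjoint unions
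of Euclidean spaces, we use matrices of such operators. Functions on $\TT$ are
regarded as periodic functions on $\RR$.

\begin{prop}\label{zigzag}Let $u$ be a distribution which comes from a point of
$T(\TT)$. Then there are finite disjoint unions $X$, $Z$ of Euclidean spaces,
elementary operators
$$P:C^{\infty}(X)\to C^{\infty}(Z),\qquad Q:C^{\infty}(\TT)\to C^{\infty}(Z),$$
a function $h\in C^{\infty}(Z)$, and continuous linear maps
$x:C^{\infty}(\TT)\to C^{\infty}(X)$ and $y:C^{\infty}(Z)\to\RR$, such that
\begin{equation}\label{zz}
u(\varphi)h+Q\varphi+Px\varphi=0\ \mbox{ for all }\varphi,\qquad
y(h)=1,\quad yQ=-u,\quad yP=0 .
\end{equation}\end{prop}
{\bf Proof.} Write $u=\tau(\tilde u)$. The image $N$ of $\tau:T(\TT)\to S(\TT)$
belongs to the exact class. Choose a presentation
$$\bigoplus_{j}R[Z_{j}]\to R\oplus R[\TT]\oplus\bigoplus_{i}R[X_{i}]\to N\to 0,$$
with $X_{i}$ and $Z_{j}$ in the site, in which the summands $R$ and $R[\TT]$ are
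mapped by $u$ and $\delta$. Every section of the middle term is locally a finite
sum $\sum g[f]$, so we may choose the relations to be of this form.

Apply $L$, and then take points. Both operations preserve colimits (the second
because $1$ has only trivial covers), and $L(N)=N$. The point $(1,-\tilde u,0)$ of
the middle term goes to $0$ in $N$. So it is the image of a point $\tilde y$ of a
finite sum of the $T(Z_{j})$. The corresponding relations involve only finitely many
$X_{i}$.

Choose bases in the Weil algebras involved. This identifies the finite products
$\prod O(X_{i})$ and $\prod O(Z_{j})$ with spaces $C^{\infty}(X)$ and
$C^{\infty}(Z)$. Dualizing the three components of the relations gives $h$, $Q$ and
$P$, and the latter two are elementary by Taylor's formula. The maps
$X_{i}\to N\subseteq S(\TT)$ give $x$, and the first equation in (\ref{zz}) says that
the relations hold in $N$. Put $y=\tau(\tilde y)$. The other three equations follow
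from the naturality of $\tau$.

\medskip\noindent{\bf Proof of Theorem \ref{nogo}.} For a system (\ref{zz}), let
$\Phi$ be the list consisting of $h$ and all coefficients of $P$ and $Q$. Its {\em
shape} consists of $X$, $Z$, and the list of terms of $P$ and $Q$ with their
multi-indices $\alpha$. Let $o$ bound the orders $|\alpha|$, and let $m\geq 1$ bound
the dimensions of the components of $Z$. Write $X_{c}$, $Z_{c}$ for the unions of the
cubes of radius $c$ in the components. Choose positive integers successively as
follows:
\begin{itemize}
\item $a$ and $c_{1}$ with $|y(\psi)|\leq c_{1}\|\psi\|_{C^{a}(Z_{c_{1}})}$ for all
$\psi$;
\item $c_{2}\geq\|\Phi\|_{C^{a}(Z_{c_{1}})}$;
\item $b\geq a+o+1$ and $c_{3}$ such that $|u(\varphi)|$ and
$\|x\varphi\|_{C^{a+o+1}(X_{c_{2}})}$ are at most $c_{3}\|\varphi\|_{C^{b}}$ for all
$\varphi$;
\item $k>m(r+b+1)$, and $c_{4}\geq\|\Phi\|_{C^{a+k}(Z_{c_{1}})}$.
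\end{itemize}
There are countably many possibilities for the shape and these integers. Fix one,
and let $U$ be the set of distributions which have a system with these data. It
suffices to prove that $U\cap C^{r}(\TT)$ is nowhere dense in $C^{r}(\TT)$.

Let $u,u'\in U$, with systems distinguished by primes. Apply $y'$ to the first
equation for $u$, and use the other three equations for $u'$. This gives
$$u(\varphi)-u'(\varphi)=
y'\bigl(u(\varphi)(h'-h)+(Q'-Q)\varphi+(P'-P)x\varphi\bigr).$$
By the chain rule and the mean value theorem, there is a constant $c$, depending
only on the data, with
$$|u(\varphi)-u'(\varphi)|\leq c\,\|\varphi\|_{C^{b}}\,
\|\Phi-\Phi'\|_{C^{a}(Z_{c_{1}})}.$$
A bounded set of $C^{k}$ functions on a cube of dimension at most $m$ can be covered
by $\exp(O(\epsilon^{-m/k}))$ sets of diameter at most $\epsilon$ in the uniform norm
(Kolmogorov, see \cite{KT}). Apply this to the derivatives of $\Phi$ of order at
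most $a$. It follows that $U$ can be covered by $\exp(O(\epsilon^{-m/k}))$ sets of
diameter at most $\epsilon$ in the norm dual to $C^{b}$. The same then holds for the
closure of $U\cap C^{r}(\TT)$ in $C^{r}(\TT)$.

Suppose that this closure contains a ball with centre $f_{0}$. For some $\eta>0$ and
every $l\geq 1$, it then contains the $2^{l}$ functions
$$f_{0}+\eta\,l^{-r-1}\sum_{n=1}^{l}\pm\cos n\theta .$$
Testing on the $\cos n\theta$ shows that any two of them are more than
$\epsilon=\eta\,l^{-(r+b+1)}$ apart in the norm dual to $C^{b}$. Hence
$l=O(l^{\,m(r+b+1)/k})$, contrary to the choice of $k$. This proves the Theorem.

\section{Examples}\label{examples}

We return to $\F$. By Propositions \ref{frechet} and \ref{isexact}, the Fr\'echet
spaces form a full subcategory of the category of $T$-algebras. The inclusion
preserves short exact sequences, because each $O(X)$ is nuclear. The cohomology of
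any complex of Fr\'echet spaces is a $T$-algebra, whether or not the differentials
have closed range. Instances are $\ell^{2}/\ell^{1}$, and the cokernel of
$\partial_{1}+\alpha\partial_{2}$ on $C^{\infty}(\TT^{2})$ for a Liouville number
$\alpha$. By Theorem \ref{main}, a linear map from $S(M)$ into such a quotient is
still determined by its restriction along $\delta$.

For a Lie group $G$, the object $T(G)$ is the convolution algebra of distributions of
compact support. By the universal property of $T(G)$, a linear action of $G$ on a
complete module is the same as a $T(G)$-module structure on it. These
representations form an abelian category.

Commutativity of $T$ gives $T(M)\otimes_{T}T(N)\cong T(M\times N)$, which is the kernel
theorem for extensive quantities. The same tensor product is also the right one for
intensive quantities:

\begin{prop}For compact manifolds $M$ and $N$, multiplication of functions induces an
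isomorphism $(M\p R)\otimes_{T}(N\p R)\to(M\times N)\p R$.\end{prop}
{\bf Proof.} Passing to retracts and complexifying, we may take $M=\TT^{q}$ and
$N=\TT^{q'}$. A rapid family $a=(a_{n})$ of positive numbers defines a monomorphism
$S(M)\to M\p R$, $(x_{n})\mapsto(a_{n}x_{n})$. The module $M\p R$ is the directed union
of the images. For, if $(\varphi_{n})$ is rapid in $O(X)$, then
$$a_{n}=e^{-|n|}+\sum_{r}c_{r}\|\varphi_{n}\|_{r}$$
is rapid for sufficiently small constants $c_{r}>0$, and $(\varphi_{n}/a_{n})$ is
moderate.

By Theorem \ref{monad}, $S(M)\otimes_{T}S(N)\cong S(M\times N)$. The isomorphism is
induced by $(x,y)\mapsto(x_{n}y_{n'})$, as one sees on Dirac distributions. Since
$\otimes_{T}$ preserves colimits, $(M\p R)\otimes_{T}(N\p R)$ is the union of the
copies of $S(M\times N)$ in $(M\times N)\p R$ which belong to the product families
$(a_{n}a'_{n'})$. These are cofinal: a positive rapid family $(c_{n,n'})$ is dominated by
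the product of $a_{n}=\sup_{n'}\sqrt{c_{n,n'}}$ and $a'_{n'}=\sup_{n}\sqrt{c_{n,n'}}$.

\end{document}
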